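\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\wtK}{\widetilde{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
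\title{Full theta lifts in the stable range by Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 22E47}
\keywords{local theta lifts, stable range, orbit integrals, moment maps, associated cycles}

\begin{abstract}
Let $(G,G')$ be a real irreducible dual pair of type I in the stable range, with $G$ the smaller group. Loke and Ma proved that, apart from a boundary case, the full theta lift of an irreducible unitary representation of $\widetilde G$ is irreducible and unitary. We give a short proof. The integral of matrix coefficients is the square norm of an orbit integral, and Laplace's method shows that it is positive definite on the full theta lift. Unitarity and nonvanishing come out of the same argument, so Li's theorem is not assumed. We show that the boundary case must include one complex dual pair. We also shorten the proof of the formula of Loke and Ma for the associated cycle of the lift.
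\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix an irreducible dual pair $(G,G')$ of type I in $\Sp(W_\bR)$, in the stable range with $G$ the smaller group (see Section~\ref{S21}). A tilde denotes the preimage in the metaplectic group. Choose a maximal compact subgroup of $\Sp(W_\bR)$ that meets $G$ and $G'$ in maximal compact subgroups $K$ and $K'$. It makes $W_\bR$ into a Hermitian space $W$. We write $\fg=\fk\oplus\fp$ and $\fg'=\fk'\oplus\fp'$ for the complexified Cartan decompositions. The Fock model of the oscillator representation $\omega$ is $\sY=\bC[W]$. The groups $\wtK$ and $\wtK'$ act on it by linear substitutions, twisted by a genuine character $\varsigma$.

For an irreducible genuine $(\fg,\wtK)$-module $\rho$, the largest $\rho$-isotypic quotient of $\sY$ has the form $\rho\otimes\Theta(\rho)$. By Howe \cite[Theorem 2.1]{Ho}, the $(\fg',\wtK')$-module $\Theta(\rho)$ has finite length, and if it is nonzero then it has exactly one irreducible quotient $\theta(\rho)$. The following boundary case has to be set aside.
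\begin{itemize}
\item[$(\dagger)$] The pair is $(\Sp(2m,\bR),\rO(2m,2m))$ or $(\Sp(2m,\bC),\rO(4m,\bC))$, and $\dim\rho=1$.
\end{itemize}

\begin{thmA}[Loke--Ma {\cite[Theorem A]{LM}}]\label{TA}
Let $\rho$ be an irreducible unitarizable genuine $(\fg,\wtK)$-module, not in case $(\dagger)$. Then $\Theta(\rho)$ is nonzero, irreducible and unitarizable. In particular $\Theta(\rho)=\theta(\rho)$.
\end{thmA}

We prove this in Section~\ref{S2}.

For the real pair in $(\dagger)$, the module $\Theta(\rho)$ is reducible by Lee's appendix to \cite{Lo}. The arXiv version of \cite{LM} lists only this exception, but the assertion fails for the complex pair too, as we prove in Appendix~\ref{SB}. So Theorem~\ref{TA} covers every case in which the assertion is true.

\subsection{}
The proof in \cite{LM} starts from the theorem of Li \cite{Li}, which realizes $\theta(\rho)$ by integrating matrix coefficients and shows that it is unitary. It then compares the $\wtK'$-multiplicities of $\theta(\rho)$ and $\Theta(\rho)$. This uses a see-saw pair, the irreducibility of certain generalized Verma modules, their realization on a bounded symmetric domain, and a density argument on that domain.

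We use none of these steps. Write $\Theta(\rho)$ as the space of coinvariants of $\rho^*\otimes\sY$. Li's form is the square norm of an orbit integral, and along one ray this integral is asymptotic to the leading term of the integrand, evaluated at a single point $x_0\in W$. Hence the leading term of a null vector vanishes on $K'x_0$. The ideal of this orbit is generated by the quadrics through which $\fp$ acts, so the leading term can be removed without changing the class in $\Theta(\rho)$. By induction on the degree, the form is positive definite on $\Theta(\rho)$.

The form and its unfolding (Lemma~\ref{Lunfold}) are due to Li. The description of the ideal goes back to Kostant \cite{Ko} and Ton-That \cite{TT}; see also \cite{NOZ}. We include proofs of both. Concentration of a Gaussian at the shortest vectors of an orbit is a familiar idea in geometric invariant theory and quantization \cite{KN,HK}. Its use to determine the radical of Li's form appears to be new. Besides Howe's theorem and textbook material, we quote one result, which is needed only for the two pairs in $(\dagger)$:
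\begin{itemize}
\item[(D)] For a nontrivial irreducible unitary representation of a connected noncompact simple Lie group with finite center, the $K$-finite matrix coefficients lie in $L^p$ for some finite $p$ (\cite{Co}; see also \cite[Chapter IV, \S5]{BW}).
\end{itemize}

A non-archimedean analogue of Theorem~\ref{TA} is due to Chen and Zou \cite{CZ}. Geng and Wu \cite{GW} recently showed that $\theta(\rho)$ has multiplicity one in $\Theta(\rho)$ for all real dual pairs.

\subsection{}\label{S13}
The second main result of \cite{LM} concerns the following invariants \cite[\S2]{Vo}. A good filtration on a $(\fg,\wtK)$-module $\varrho$ of finite length gives a finitely generated $\cS(\fp)$-module $\Gr\varrho$. Its support is $\AV(\varrho)=\bigcup_j\overline{\cO_j}\subset\fp^*$, where the $\cO_j$ are the maximal $K_\bC$-orbits in it. Filter $\Gr\varrho$ equivariantly so that the subquotients are generically reduced along each $\overline{\cO_j}$, and add up their fibers at a point $\xi_j\in\cO_j$. The class $[\chi_j]$ of the resulting $\wtK_{\xi_j}$-module does not depend on the filtrations. The triples $(\cO_j,\xi_j,[\chi_j])$ are the \emph{orbit data} of $\varrho$, and $\AC(\varrho)=\sum_j\dim\chi_j\,[\overline{\cO_j}]$.

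An element $X\in\fp$ acts on $\sY$ as multiplication by a quadratic form $q_X$, plus an operator that lowers degrees. Setting $\phi(w)(X)=q_X(w)$, and doing the same for $\fp'$, gives the moment maps
\[
\fp^*\xleftarrow{\ \phi\ }W\xrightarrow{\ \phi'\ }\fp'^*.
\]
For a nilpotent orbit $\cO\subset\fp^*$, let $\theta(\cO)$ be the dense $K'_\bC$-orbit in $\phi'(\phi^{-1}(\overline\cO))$. Choose $w$ with $\xi=\phi(w)\in\cO$ and $\xi'=\phi'(w)\in\theta(\cO)$. The stabilizer of $w$ in $K_\bC\times K'_\bC$ is the graph of a homomorphism $\alpha\colon K'_{\xi'}\to K_\xi$. (These known facts are reproved in Section~\ref{S32}.) The \emph{lift} of $(\cO,\xi,[\chi])$ is
\[
\bigl(\theta(\cO),\ \xi',\ [\varsigma\otimes((\varsigma\otimes\chi)\circ\alpha)]\bigr).
\]

\begin{thmA}[Loke--Ma {\cite[Theorems C and D]{LM}}]\label{TB}
For every irreducible genuine $(\fg,\wtK)$-module $\rho$, the orbit data of $\Theta(\rho)$ are the lifts of the orbit data of $\rho^*$. In particular, if $\AC(\rho^*)=\sum_j m_j[\overline{\cO_j}]$, then $\AC(\Theta(\rho))=\sum_j m_j[\overline{\theta(\cO_j)}]$.
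\end{thmA}

We prove this in Section~\ref{S3}, which plays no part in Theorem~\ref{TA}. Here we keep the outline of \cite{LM}, which builds on \cite{NZ,LMT}; a more general upper bound is surveyed in \cite[\S4]{Zhu}. The saving comes from working over the full rank locus, where $\phi$ is smooth. We do not need the reducedness of the whole scheme $\phi^{-1}(\overline\cO)$, the equidimensionality of associated varieties, signed Young diagrams, or lowest degree $\wtK$-types.

\section{Lifts of unitary representations}\label{S2}

\subsection{}\label{S21}
Write $W_\bR=\Hom_D(V,V')$. Here $D$ is $\bR$, $\bC$ or $\mathbb H$ with an involution, $V$ is an $\epsilon$-Hermitian $D$-space with isometry group $G$, and $V'$ is a $(-\epsilon)$-Hermitian $D$-space with isometry group $G'$. The action is $(g,g')w=g'wg^{-1}$. Put $d=\dim_\bR D$ and $n=\dim_DV$. The \emph{stable range} condition is that $V'$ has a totally isotropic subspace $L$ of dimension $n$.

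The groups $K$ and $K'$ preserve positive definite Hermitian forms on $V$ and $V'$, whose real parts we denote by $(\,,\,)$. They are the centralizers of real linear operators $J_V$ and $J'$ with $J_V^2=\epsilon$ and $J'^2=-\epsilon$, and the given forms have real parts $(J_Vu,v)$ and $(J'u,v)$. We have $|w|^2=\operatorname{tr}_\bR(w^*w)$. After a change of sign of the form on $V'$ if necessary, the complex structure of $W$ is $Jw=J'wJ_V^{-1}$. There are orthogonal decompositions
\[
V'=L\oplus J'L\oplus V_0',\qquad W=U\oplus JU\oplus W_0,
\]
where $U=\Hom_D(V,L)$ and $W_0=\Hom_D(V,V_0')$. Fix a $D$-linear isometry $x_0\colon V\to L$ for the positive definite forms. We use it to identify $U$ with $\mathrm{End}_D(V)$, so that $x_0=1$ and $G\subset U$.

\begin{prop}\label{Pideal}
The ideal of $K'x_0$ in $\bC[W]$ is generated by the $q_X$, $X\in\fp$.
\end{prop}

This is a dimension count, carried out in Appendix~\ref{SA}.

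\subsection{}
For an irreducible genuine $\rho$, put $\bE=\rho^*\otimes\sY$. Let $\bE_0$ be the span of the vectors $X\Phi$ and $k\Phi-\Phi$, where $X\in\fg$, $k\in K$ and $\Phi\in\bE$. Then
\begin{equation}\label{eqcoinv}
\Theta(\rho)=\bE/\bE_0.
\end{equation}
Indeed, contraction maps $\bE/\bE_0$ onto $\Theta(\rho)$, and the linear forms on either space are the homomorphisms $\sY\to\rho$. A nonzero $\Phi\in\bE$ is a polynomial map $W\to\rho^*$. We write $\sigma(\Phi)$ for its homogeneous part of top degree.

For the rest of this section $\rho$ is unitary. In the mixed model, $\omega$ acts on $L^2(U)\otimes\omega_0$, where $\omega_0$ is a unitary representation of $\widetilde G$ that agrees up to scalars with the oscillator representation of $W_0$. Thus $\pi=\rho^*\otimes\omega_0$ is a unitary representation of $G$, and each $\Phi\in\bE$ becomes a function on $U$:
\[
\Phi(x)=P(x)e^{-|x|^2/2},\qquad (g\Phi)(x)=\pi(g)\Phi(xg).
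\]
Here $P$ is a polynomial on the real vector space $U$, with values in a finite dimensional subspace of $\rho^*\otimes\bC[W_0]$. In orthonormal coordinates on $U$, the Fock variable $z_j$ becomes the operator $(x_j-\partial_j)/\sqrt2$. Hence, if $\Phi$ has degree $\ell$, then $P$ has degree at most $\ell$, and its homogeneous part of degree $\ell$ is
\begin{equation}\label{eqtop}
P_\ell(x)=2^{\ell/2}\,\sigma(\Phi)(x)\otimes1\qquad(x\in U).
\end{equation}

For $x$ in the open set $U^\times=\GL_D(V)$, define the orbit integral
\[
I_\Phi(x)=\int_G\pi(g)\Phi(xg)\,dg .
\]
It converges and is continuous in $x$, because $|xg|\geq c|g|$ with $c>0$ locally uniform in $x$. The group $G$ acts freely and properly on $U^\times$ and preserves Lebesgue measure. We give $U^\times/G$ the quotient measure.

\begin{lemma}\label{Lunfold}
Outside case $(\dagger)$, the following integrals converge absolutely and are equal, for all $\Phi,\Psi\in\bE$:
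\[
B(\Phi,\Psi):=\int_G\inn{g\Phi}{\Psi}\,dg=\int_{U^\times/G}\inn{I_\Phi(x)}{I_\Psi(x)}\,dx .
\]
\end{lemma}

\begin{proof}
We first show that $\inn{\pi(g)\Phi(xg)}{\Psi(x)}$ is integrable on $G\times U$. It is bounded by a finite sum of functions
\[
|f(g)f_0(g)|\,e^{-(|xg|^2+|x|^2)/4},
\]
where $f$ and $f_0$ are $\wtK$-finite matrix coefficients of $\rho^*$ and $\omega_0$. Write $g\in Ka_tK$, where $a_t$ has eigenvalues $e^{\pm t_1},\dots,e^{\pm t_r},1,\dots,1$ on $V$ and $t_1\geq\dots\geq t_r\geq0$. Then
\[
\Delta(g):=\int_Ue^{-(|xg|^2+|x|^2)/4}\,dx=C\prod_i(\cosh t_i)^{-dn}.
\]
The restricted roots $t_i\pm t_j$, $t_i$ and $2t_i$ have multiplicities $d$, $d(n-2r)$ and $d_0$, where $d_0=\dim_\bR\{a\in D:\bar a=-\epsilon a\}\leq d$. So the Haar density is $O(\exp\sum_i c_it_i)$ with
\[
c_i=d(n-2i)+2d_0\leq dn .
\]
Equality requires $d_0=d$, that is, $G=\Sp(n,\bR)$ or $\Sp(n,\bC)$. For all other groups $\Delta\in L^1(G)$, which suffices because $f$ and $f_0$ are bounded.

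For the two symplectic groups, $\Delta\in L^s(G)$ for every $s>1$. By H\"older's inequality it suffices that $f$ or $f_0$ lie in $L^p(G)$ for some finite $p$. Suppose $V'_0\neq0$. In the Schr\"odinger model of $\omega_0$ where $a_t$ acts by dilations, the same Gaussian integral gives $f_0=O\bigl(\prod_i(\cosh t_i)^{-d\dim V_0'/2}\bigr)$, so $f_0\in L^p$ for large $p$. Suppose $V_0'=0$. Then the pair is one of those in $(\dagger)$, the cover splits over $G$, and $\rho$ is nontrivial on $G$. So (D) applies to $f$.

Now Fubini's theorem gives
\[
B(\Phi,\Psi)=\int_{U^\times/G}\int_G\int_G\inn{\pi(hg)\Phi(xhg)}{\pi(h)\Psi(xh)}\,dg\,dh\,dx,
\]
and we replace $g$ by $h^{-1}g$.
\end{proof}

Thus $B$ is a positive semidefinite Hermitian form. It is $(\fg',\wtK')$-invariant, since $\widetilde G'$ commutes with $\widetilde G$. Its radical contains $\bE_0$. This is because Haar measure is right invariant, and $\inn{gX\Phi}{\Psi}$ is an integrable right derivative of the integrable function $\inn{g\Phi}{\Psi}$.

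\subsection{}
The next lemma is the main step.

\begin{lemma}\label{Llaplace}
Suppose $\Phi\in\bE$ is $K$-invariant and $\sigma(\Phi)(x_0)\neq0$. Then $I_\Phi(sx_0)\neq0$ for large $s$. Hence $B(\Phi,\Phi)>0$ outside case $(\dagger)$.
\end{lemma}

\begin{proof}
Let $\nu_s$ be the probability measure $M(s)^{-1}e^{-s^2|g|^2/2}dg$ on $G$, where $M(s)$ is the normalizing constant. For $g\in Ka_tK$,
\[
|g|^2=d\Bigl(n-2r+2\sum_i\cosh2t_i\Bigr).
\]
This is a proper function on $G$, and it attains its minimum $dn$ exactly on $K$. For $\delta>0$ we have $M(s)\geq c_\delta e^{-s^2(dn+\delta)/2}$ with $c_\delta>0$. Therefore
\[
\int_{|g|^2>dn+2\delta}|g|^j\,d\nu_s=O(e^{-\delta s^2/2})\qquad(j\geq0).
\]
So if $F$ is continuous on $G$, of polynomial growth, and constant on $K$, then $\int F\,d\nu_s\to F(1)$ as $s\to\infty$.

Let $\ell$ be the degree of $\Phi$, and split $P$ into homogeneous parts $P_0,\dots,P_\ell$. The functions $F_j(g)=\pi(g)P_j(g)$ are continuous and of polynomial growth. They are constant on $K$ because $\Phi$ is $K$-invariant. Hence
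\[
\frac{I_\Phi(sx_0)}{s^\ell M(s)}=\sum_{j\leq\ell}s^{j-\ell}\int_GF_j\,d\nu_s\ \longrightarrow\ P_\ell(x_0),
\]
which is nonzero by \eqref{eqtop}. The last assertion follows from Lemma~\ref{Lunfold} and the continuity of $I_\Phi$.
\end{proof}

\subsection{}{\it Proof of Theorem \ref{TA}.}
Let $R=\{\Phi:B(\Phi,\Phi)=0\}$ be the radical of $B$. We claim that $R=\bE_0$. If not, choose $\Phi\in R\setminus\bE_0$ of least degree $\ell$. Averaging over $K$ changes $\Phi$ by an element of $\bE_0$ and does not raise its degree, so we may take $\Phi$ to be $K$-invariant. For each $k'\in\wtK'$, the vector $k'\Phi$ is also $K$-invariant and lies in $R$. By Lemma~\ref{Llaplace}, $\sigma(\Phi)$ vanishes on $K'x_0$. Proposition~\ref{Pideal} gives
\[
\sigma(\Phi)=\sum_iq_{X_i}\Psi_i,
\]
with $X_i\in\fp$ and $\Psi_i\in\bE$ homogeneous of degree $\ell-2$. Then $\Phi-\sum_iX_i\Psi_i$ lies in $R\setminus\bE_0$ and has degree less than $\ell$. This contradiction proves the claim. By \eqref{eqcoinv}, $B$ is an invariant inner product on $\Theta(\rho)$.

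To see that $\Theta(\rho)\neq0$, fix $0\neq v\in\rho^*$. For a homogeneous $f\in\bC[W]$, the $K$-average of $v\otimes f$ is homogeneous, and its value at $x_0$ is
\[
\int_Kf(x_0k)\,\varsigma(k)\rho^*(k)v\,dk .
\]
Polynomials on $U$ are dense in the continuous functions on $K\subset U$, so this is nonzero for some $f$. Then $B\neq0$ by Lemma~\ref{Llaplace}.

Finally, a unitarizable module of finite length is semisimple. Since $\Theta(\rho)$ has only one irreducible quotient, it is irreducible. \qed

\section{Orbit data of the lift}\label{S3}

\subsection{}
In this section $\rho$ need not be unitary. By Appendix~\ref{SA}, a basis of $\fp$ gives a regular sequence of quadrics $q_X$. So $\phi$ is flat, and $\bC[W]=\cS(\fp)\otimes\cH$ for a graded $K\times K'$-stable subspace $\cH$. By the first fundamental theorem of invariant theory, $\cS(\fp')$ maps onto $\bC[W]^{K_\bC}$. Hence $\phi'$ sends closed $K_\bC$-stable sets to closed sets, and
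\[
T(A)=(A\otimes_{\cS(\fp)}\bC[W])^{K_\bC}
\]
is an exact functor from finitely generated $(\cS(\fp),K_\bC)$-modules to finitely generated $(\cS(\fp'),K'_\bC)$-modules. Choose any good filtration $\{\rho^*_a\}$ of $\rho^*$, and put $A=\varsigma\otimes\Gr\rho^*$.

\begin{lemma}\label{Lgr}
The orbit data of $\Theta(\rho)$ are those of the module $\varsigma\otimes T(A)$.
\end{lemma}

\begin{proof}
Filter $\bE$ by the spaces $\sum_{2a+b\leq j}\rho^*_a\otimes\sY_b$, where $\sY_b$ consists of the polynomials of degree at most $b$. Let $\Theta_j$ be their images in $\Theta(\rho)$. The surjection $\Gr\bE\to\Gr\Theta(\rho)$ is $K$-invariant and kills the image of $X\otimes1+1\otimes q_X$ for $X\in\fp$. After multiplying $\Gr^a\rho^*$ by $(-1)^a$, we get a surjection
\[
\varsigma\otimes T(A)\longrightarrow\Gr\Theta(\rho).
\]
The Poincar\'e--Birkhoff--Witt theorem gives $\sY\simeq\mathcal U(\fg)\otimes_{\mathcal U(\fk)}(\varsigma\otimes\cH)$. So both sides are isomorphic to $(\rho^*\otimes\varsigma\otimes\cH)^K$ as $\wtK'$-modules. The multiplicities are finite, and hence the surjection is an isomorphism. Finally, $\{\Theta_{2j}\}$ is a good filtration, and its graded module is an extension of the even part of $\Gr\Theta(\rho)$ by the odd part.
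\end{proof}

\subsection{}\label{S32}
Let $W^\circ\subset W$ be the full rank locus of Appendix~\ref{SA}. The map $\phi$ is homogeneous and $W\setminus W^\circ$ is a closed cone. By semicontinuity and Proposition~\ref{Pgeom}(i), all fibers of $\phi$ on this cone have dimension less than $\dim W-\dim\fp$. So $W^\circ$ is dense in every fiber of $\phi$. As $\phi$ is flat, hence open, $\phi^{-1}(\cO)\cap W^\circ$ is dense in $\phi^{-1}(\overline\cO)$ for each nilpotent orbit $\cO$. It is a single $K_\bC\times K'_\bC$-orbit by Proposition~\ref{Pgeom}(ii). Therefore
\[
\theta(\cO)=\phi'(\phi^{-1}(\cO)\cap W^\circ).
\]
By Proposition~\ref{Pgeom}(iii), the fiber of $\phi'$ over $\xi'\in\theta(\cO)$ is a free $K_\bC$-orbit in $W^\circ$. This has two consequences. First, for $w$ in that fiber and $k'\in K'_{\xi'}$, there is a unique $\alpha(k')\in K_\bC$ such that $(\alpha(k'),k')$ fixes $w$. Second,
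\begin{equation}\label{eqorder}
\theta(\cO_1)\subset\overline{\theta(\cO_2)}=\phi'(\phi^{-1}(\overline{\cO_2}))\quad\text{implies}\quad\cO_1\subset\overline{\cO_2}.
\end{equation}

\subsection{}{\it Proof of Theorem \ref{TB}.}
Let $Z=\AV(\rho^*)=\bigcup_j\overline{\cO_j}$ and $Z'=\phi'(\phi^{-1}(Z))$. By \eqref{eqorder}, the $\theta(\cO_j)$ are the distinct maximal orbits in $Z'$. Let $\mathfrak a$ be the ideal of $Z$ and put $A_l=\mathfrak a^lA/\mathfrak a^{l+1}A$. The fibers of the $A_l$ give the orbit data of $A$. By exactness, $T(A)$ has a finite filtration with subquotients $T(A_l)=M_l^{K_\bC}$, where $M_l=A_l\otimes_{\cS(\fp)}\bC[W]$.

Let $f\in\cS(\fp')$ vanish on $Z'$. Then $f\circ\phi'$ vanishes on $\phi^{-1}(Z)$, so a power of $f$ kills $M_l$. Since $\phi$ is smooth on $W^\circ$, the scheme $\phi^{-1}(Z)$ is reduced there, and so $fM_l$ is supported in $W\setminus W^\circ$. Thus $fT(A_l)$ is supported in the closed set $\phi'(W\setminus W^\circ)$, which meets no $\theta(\cO_j)$. This shows that $T(A_l)$ is supported in $Z'$ and is generically reduced along each $\overline{\theta(\cO_j)}$.

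Take $w$, $\xi$ and $\xi'$ as in Section~\ref{S13} for $\cO=\cO_j$, and let $\mathfrak m$ be the maximal ideal of $\xi'$. The fiber of $T(A_l)$ at $\xi'$ is $(M_l/\mathfrak mM_l)^{K_\bC}$. By Proposition~\ref{Pgeom}(iii), this is the space of invariant sections of $M_l$ over the free orbit $K_\bC w$. Evaluation at $w$ identifies it with the fiber of $A_l$ at $\xi$, on which $k'\in K'_{\xi'}$ acts through $\alpha(k')$. Summing over $l$ gives $[(\varsigma\otimes\chi_j)\circ\alpha]$, which is nonzero. Lemma~\ref{Lgr} now gives the theorem. \qed

\appendix

\section{Geometry of the moment maps}\label{SA}

\subsection{}
The map $w\mapsto w-iJw$ identifies $W$ with the space of $D\otimes_\bR\bC$-linear maps $w\colon V_\bC\to V'_\bC$ such that $J'w=iwJ_V$. Up to nonzero constants, the moment maps become $\phi(w)=w^\sharp w$ and $\phi'(w)=ww^\sharp$, where $\sharp$ is the adjoint for the complexified forms. Decomposing under $J_V$ and $J'$ gives the standard matrix descriptions below (compare \cite{NOZ,LM}). Here $\Omega$ is a symplectic matrix form.

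\begin{center}\small
\begin{tabular}{cc|c|c|c}
$G$&$G'$&$K'_\bC$&$W$&$\phi$\\ \hline
$\Sp(2m,\bR)$&$\rO(p,q)$&$\rO_p\times\rO_q$&$M_{p,m}\times M_{q,m}$&$(A^TA,B^TB)$\\
$\rO(p,q)$&$\Sp(2m,\bR)$&$\GL_m$&$M_{m,p}\times M_{m,q}$&$A^TB$\\
$\rU(a,b)$&$\rU(p,q)$&$\GL_p\times\GL_q$&$M_{p,a}\times M_{p,b}\times M_{q,a}\times M_{q,b}$&$(A_1^TB_1,A_2^TB_2)$\\
$\rO^*(2m)$&$\Sp(p,q)$&$\Sp_{2p}\times\Sp_{2q}$&$M_{2p,m}\times M_{2q,m}$&$(A^T\Omega A,B^T\Omega B)$\\
$\Sp(p,q)$&$\rO^*(2m)$&$\GL_m$&$M_{m,2p}\times M_{m,2q}$&$A^TB$\\
$\Sp(2m,\bC)$&$\rO(p,\bC)$&$\rO_p$&$M_{p,2m}$&$A^TA$\\
$\rO(p,\bC)$&$\Sp(2m,\bC)$&$\Sp_{2m}$&$M_{2m,p}$&$A^T\Omega A$
\end{tabular}
\end{center}

In each row, $(K'_\bC,W,\phi)$ is a product of at most two systems of the following kinds. The inequalities express the stable range condition.
\begin{itemize}
\item[(a)] $\rO_p$ or $\Sp_p$ acts on $M_{p,a}$, the map $\phi$ is the Gram matrix, and $2a\leq p$.
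\item[(b)] $\GL_p$ acts on $M_{p,a}\times M_{p,b}$ by the standard representation and its dual, $\phi(A,B)=A^TB$, and $a+b\leq p$.
\end{itemize}
Let $W^\circ$ be the set of $w$ that are injective on $V_\bC$, that is, whose matrices all have full column rank. Put $\cN=\phi^{-1}(0)$.

\begin{prop}\label{Pgeom}\leavevmode
\begin{enumerate}
\item[(i)] $\dim(\cN\setminus W^\circ)<\dim W-\dim\fp$.
\item[(ii)] The map $\phi\colon W^\circ\to\fp^*$ is a surjective submersion whose fibers are $K'_\bC$-orbits. Its fiber over $0$ contains $x_0$.
\item[(iii)] For $w\in W^\circ$, the scheme theoretic fiber of $\phi'$ through $w$ is the reduced orbit $K_\bC w$, and this orbit is free.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In (a), a null matrix of rank $r$ is a surjection from $\bC^a$ onto an isotropic $r$-plane. These form a set of dimension
\[
r(p-r)-r(r\pm1)/2+ra,
\]
with the plus sign for $\rO_p$. Raising $r<a$ by one increases this by at least $p+a-3r-2\geq p-2a+1>0$. In (b), the null pairs of ranks $(r,s)$ form a set of dimension
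\[
(r+s)p-r^2-s^2-rs+ra+sb .
\]
Raising $r<a$ by one increases this by $p+a-2r-s-1\geq p-a-b+1>0$, and likewise for $s$. In both cases the value at full rank is $\dim W-\dim\fp$.

(ii) At a point of full rank the transposed matrices are surjective, so $d\phi$ is surjective. Witt's theorem says that $K'_\bC$ is transitive on the full rank points with a given Gram matrix.

The point $x_0$ corresponds to $x_0-iJ'x_0J_V^{-1}$. This map is injective, because its component in $L_\bC$ is $x_0$. For real $X\in\fp$, the number $q_X(x_0)$ is a multiple of the Hermitian product of $x_0$ and $x_0X$. Both vectors lie in the real subspace $U$, so this product is $\operatorname{tr}_\bR X=0$. Thus $x_0\in\cN\cap W^\circ$. Now $\phi(W^\circ)$ is an open cone containing $0$, so it equals $\fp^*$.

(iii) Since $w^\sharp$ is surjective, $ww^\sharp$ has the same image as $w$. So $w_1w_1^\sharp=ww^\sharp$ forces $w_1=wk$ for a unique $k$. This $k$ commutes with $J_V$ and satisfies $kk^\sharp=1$, so $k\in K_\bC$. Similarly $uw^\sharp+wu^\sharp=0$ forces $u\in w\fk$. Hence the fiber has the same points and tangent spaces as the orbit.
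\end{proof}

\subsection{}{\it Proof of Proposition \ref{Pideal}.}
Every component of $\cN$ has dimension at least $\dim W-\dim\fp$. By (i) and (ii), $\cN$ has exactly this dimension, and $\cN\cap W^\circ=K'_\bC x_0$ is dense in it. So a basis of $\fp$ gives a regular sequence of quadrics, and the scheme they define is Cohen--Macaulay. It is generically reduced by (ii), hence reduced. It remains to note that $K'$ is Zariski dense in $K'_\bC$. \qed

\section{The complex boundary case}\label{SB}

The argument below uses the usual Siegel--Weil sections. For complex groups these are studied in detail by Lee and Zhu \cite{LZ}.

\begin{prop}
For $(G,G')=(\Sp(2m,\bC),\rO(4m,\bC))$ and $\dim\rho=1$, the module $\Theta(\rho)$ is reducible.
\end{prop}

\begin{proof}
For $k=m$ and $k=m-1$, let $\Theta_k$ be the full lift of the trivial representation of $\Sp(2k,\bC)$ to $G'$, with $\Theta_0=\bC$. We split the covers so that $K'$ fixes $1\in\sY$. Let $Q\subset G'$ be the stabilizer of $L$. In the Schr\"odinger model on $W_\bR/\Hom_\bC(\bC^{2k},L)$, put $F_\Phi(g')=(\omega(g')\Phi)(0)$. This function depends only on the class of $\Phi$ in $\Theta_k$. It transforms on the left under $Q$ by $|{\det}_L|^{2k}$.

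The modular character of $Q$ is $|{\det}_L|^{2(2m-1)}$, which is the product of the characters for $k=m$ and $k=m-1$. So $\int_{K'}F_\Phi F_\Psi$ is an invariant pairing $\Theta_m\times\Theta_{m-1}\to\bC$. It is nonzero at $\Phi=\Psi=1$. If $\Theta_m$ were irreducible, it would therefore embed in $\Theta_{m-1}^*$, which has the same Gelfand--Kirillov dimension as $\Theta_{m-1}$. But Theorem~\ref{TB} and Proposition~\ref{Pgeom} give
\[
\dim\AV(\Theta_k)=\dim\cN-\dim K_\bC=8mk-2k(2k+1).
\]
This is $4m^2-2m$ for $k=m$, and $4m^2-2m-2$ for $k=m-1$, a contradiction.
\end{proof}

\end{document}
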